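\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{T^N}
\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cc}{\mathfrak{C}_{\rm conv}}
\newcommand{\Cp}{\mathfrak{C}_{\rm press}}
\newcommand{\Div}{{\rm div}_x}
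\newcommand{\Grad}{\nabla_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intQ}[1]{\int_{\Q} #1 \dx}
\newcommand{\Lw}{L^\infty_{w*}}
\DeclareMathOperator{\tr}{tr}


\begin{document}

\title[A short proof of semiflow selection]{A short proof of semiflow selection for the isentropic Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breit, Feireisl and Hofmanov\'a proved that the isentropic Euler system has a Borel measurable semiflow of dissipative solutions with minimal energy. We give a short, self--contained proof of their theorem. Dissipative solutions are described by linear equations and affine inequalities, which yields compactness and convexity at once. Their existence follows from a single application of the Hahn--Banach theorem, with no approximate problem. The semiflow is then selected by two minimizations, as proposed by Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, and its measurability reduces to one set identity.
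\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{I}

The density $\vr = \vr(t,x)$ and the momentum $\vm = \vm(t,x)$ of an inviscid isentropic gas obey the \emph{Euler system}
\begin{equation} \label{I1}
\begin{split}
\partial_t \vr + \Div \vm &= 0,\\
\partial_t \vm + \Div \left( \frac{\vm \otimes \vm}{\vr} \right) + \Grad p(\vr) &= 0,
\qquad p(\vr) = a \vr^\gamma,\ a > 0,\ \gamma > 1.
\end{split}
\end{equation}
We study it for $t \geq 0$ on the torus $\Q = \R^N / (2\mathbb{Z})^N$, $N \geq 1$, with initial data $[\vr_0, \vm_0]$ of finite energy. Vacuum is allowed.

In several space dimensions, the energy inequality does not single out a weak solution of \eqref{I1}, see De Lellis and Sz\'ekelyhidi \cite{DS} and Chiodaroli, De Lellis and Kreml \cite{CDK}. Breit, Feireisl and Hofmanov\'a \cite{BFH} showed that a deterministic evolution can nevertheless be recovered in the larger class of \emph{dissipative solutions}, where the total energy $E$ is a third unknown. One can assign a solution to each datum so that the assignment is Borel measurable, has the semigroup property, and produces only solutions whose energy profile is minimal.

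Their proof has three parts. Sequential stability comes from an analysis of oscillations and concentrations in sequences of Young measures. Existence comes from a vanishing viscosity limit, and relies on the global solvability of a higher order viscous system, cf. Kr\"oner and Zaj\k{a}czkowski \cite{KZ}. The selection is an infinite sequence of minimizations, after Krylov \cite{Kr} and Cardona and Kapitanski \cite{CK}.

Feireisl, J\"ungel and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{FJL} shortened the last part, for a closely related class of solutions, by observing that two minimizations suffice because the solution set is convex. They take existence from \cite{BFH}, and obtain measurability through the Wijsman topology and Mosco convergence. Two--step and one--step selections for the complete Euler system appear in \cite{FL}, again on the basis of earlier existence and compactness theorems. A different route to existence is due to Eiter and Lasarzik \cite{EL}, see also \cite{ELS}. They discretize time, solve a saddle point problem at each step, pass to the limit in a variational inequality, and then recover the defect measure by duality.

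Our purpose is to prove the whole theorem of \cite{BFH}, in its original class of solutions, from textbook functional analysis and measure theory. The argument has the following ingredients.

\begin{itemize}
\item {\bf Linear description.} We treat the convective flux and the pressure as independent unknowns. The equations become linear, and the nonlinearity survives only in a family of affine inequalities. Stability and convexity follow without any limit passage in Young measures. This relaxation is modelled on the subsolutions of \cite{DS}. Equivalence results of the same kind are proved in \cite{EL} and by Eiter, Lasarzik and Wiedemann \cite{ELW}.

\item {\bf Existence by separation.} To solve linear equations in a compact convex set, it is enough to deal with one test function $\Phi$ at a time. We do so with an explicit field: at each time, it maximizes the pairing with $\Phi(t)$ among all states of energy at most $E_0$. No approximate solutions are constructed, and the data are not regularized. This is the main simplification and, to our knowledge, it is new. The cancellation behind it goes back to Godunov \cite{Go} and is also the structural hypothesis of the scheme in \cite{EL}. Convex duality on a whole time interval was applied to the Euler equations by Brenier \cite{Br}, and to barotropic flows also by Vorotnikov \cite{Vo}, in the study of dual variational problems.

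\item {\bf Selection.} We use the two--step procedure of \cite{FJL}, with the squared norm of the phase space as the second cost. Measurability is checked directly, without any topology on a space of sets.
\end{itemize}

Section \ref{W} recalls the definitions and states the theorem. Section \ref{ES} contains the linear description, sequential stability and existence. The properties of the solution sets are collected in Section \ref{A}, and the selection is made in Section \ref{S}. We close with some comments in Section \ref{C}.

\section{Set--up and main result}
\label{W}

\subsection{Phase space}

We write $\vw = [\vr, \vm]$ and $P(\vr) = p(\vr)/(\gamma - 1)$. The energy density and the energy are
\[
e(\vr, \vm) = \begin{cases} \frac{|\vm|^2}{2\vr} + P(\vr) & \mbox{if } \vr > 0,\\ 0 & \mbox{if } \vr = 0,\ \vm = 0,\\ \infty & \mbox{otherwise,} \end{cases}
\qquad \cE(\vw) = \intQ{ e(\vw) }.
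\]
The quotient $\vm \otimes \vm / \vr$ is taken to be zero if $\vr = 0$. Fix $\ell > N/2 + 1$ and let
\[
Y = L^\gamma(\Q) \times L^{\frac{2\gamma}{\gamma + 1}}(\Q; \R^N), \qquad H = W^{-\ell,2}(\Q; \R^{1+N}), \qquad X = H \times \R.
\]
As $W^{\ell,2} \hookrightarrow C^1$, the reflexive space $Y$ embeds compactly into the Hilbert space $H$.

The function $e$ is convex and lower semicontinuous, so $\cE$ is weakly lower semicontinuous on $Y$. Young's inequality gives $|\vm|^{\frac{2\gamma}{\gamma+1}} \leq |\vm|^2/\vr + \vr^\gamma$. Hence each set
\[
B(M) = \{ \vw \mid \cE(\vw) \leq M \}, \qquad M \geq 0,
\]
is weakly compact in $Y$ and compact in $H$, and the two topologies agree on it. The spaces of data and of trajectories are
\[
D = \{ [\vw_0, E_0] \in X \mid E_0 \geq 0,\ \vw_0 \in B(E_0) \}, \qquad
\Omega = C_{\rm loc}([0,\infty); H) \times L^1_{\rm loc}(0,\infty).
\]
Test functions are pairs $\Phi = [\phi, \bfphi]$ in $\mathcal{T} = C^1_c([0,\infty) \times \Q; \R \times \R^N)$. The symbols $\mathcal{M}$, $\mathcal{M}^+$, $\mathcal{P}$ stand for finite, finite non--negative, and probability measures, and $\Lw$ for essentially bounded weakly-$*$ measurable maps.

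\subsection{Dissipative solutions}

\begin{Definition}[Dissipative solution] \label{DD1}
A pair $\omega = [\vw, E]$ is a \emph{dissipative solution} with data $\omega_0 = [\vw_0, E_0] \in D$ if there are
\begin{gather*}
\nu \in \Lw\big((0,\infty) \times \Q; \mathcal{P}([0,\infty) \times \R^N)\big),\\
\Cc \in \Lw\big(0,\infty; \mathcal{M}^+(\Q \times S^{N-1})\big), \qquad \Cp \in \Lw\big(0,\infty; \mathcal{M}^+(\Q)\big)
\end{gather*}
for which the following holds.
\begin{itemize}
\item[a)] The map $\vw: [0,\infty) \to Y$ is weakly continuous and $\vw(0) = \vw_0$. The function $E$ is non--increasing and $E(0+) \leq E_0$.
\item[b)] For a.a. $(t,x)$ the barycenter of $\nu_{t,x}$ is $\vw(t,x)$, and for a.a. $t$
\begin{equation} \label{W1}
E(t) = \intQ{ \langle \nu_{t,x}; e \rangle } + \frac12 \int_{\Q \times S^{N-1}} \D \Cc(t) + \frac{1}{\gamma - 1} \int_{\Q} \D \Cp(t).
\end{equation}
\item[c)] For all $\tau > 0$ and $\Phi \in \mathcal{T}$,
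\begin{equation} \label{W2}
\left[ \intQ{ \vw \cdot \Phi } \right]_{t=0}^{t=\tau}
= \int_0^\tau \left( \intQ{ \big[ \vw \cdot \partial_t \Phi + \vm \cdot \Grad \phi \big] } + \int_{\Q} \Grad \bfphi : \D (\K + \Pi\, \mathbb{I}) \right) \D t,
\end{equation}
where
\begin{equation} \label{W3}
\begin{split}
\K(t) &= \left\langle \nu_{t,x}; \frac{\tilde\vm \otimes \tilde\vm}{\tilde\vr} \right\rangle \D x + \int_{S^{N-1}} \xi \otimes \xi \ \Cc(t, \D x, \D \xi),\\
\Pi(t) &= \langle \nu_{t,x}; p(\tilde\vr) \rangle \dx + \Cp(t).
\end{split}
\end{equation}
\end{itemize}
The set of these solutions is denoted by $\cU[\omega_0] \subset \Omega$.
\end{Definition}

This is \cite[Definition 2.1]{BFH} in condensed notation. The further objects listed there are determined by ours: $\mathfrak{C}_{\rm kin}$ is half the $x$--marginal of $\Cc$, the measures $r_x$ disintegrate $\Cc$, and $\mathfrak{C}_{\rm int} = \Cp/(\gamma - 1)$. The energy inequality is written there in variational form, which is equivalent to the condition on $E$ in a).

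We always represent $E$ by its left--continuous version, with $E(0) = E(0-) = E_0$. Thus $\omega(t) = [\vw(t), E(t-)]$ is defined for every $t \geq 0$, and $\omega(0) = \omega_0$. Two elements of $\cU[\omega_0]$ that agree at a.a. times then agree at all times.

\begin{Definition}[Admissible solution] \label{DD2}
A solution $[\vw, E] \in \cU[\omega_0]$ is \emph{admissible} if every $[\tilde\vw, \tilde E] \in \cU[\omega_0]$ with $\tilde E \leq E$ on $(0,\infty)$ satisfies $\tilde E = E$ on $[0,\infty)$.
\end{Definition}

\subsection{Main result}

The following statement is \cite[Theorem 2.5]{BFH}.

\begin{Theorem} \label{T1}
There is a map $U: D \to \Omega$ such that:
\begin{itemize}
\item[a)] $U\{\omega_0\}$ is an admissible dissipative solution with data $\omega_0$, for every $\omega_0 \in D$;
\item[b)] $U$ is Borel measurable;
\item[c)] if $[\vr, \vm, E] = U\{\vr_0, \vm_0, E_0\}$, then
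\[
U\{\vr_0, \vm_0, E_0\}(t_1 + t_2) = U\{\vr(t_1), \vm(t_1), E(t_1-)\}(t_2) \quad \mbox{for all } t_1, t_2 \geq 0.
\]
\end{itemize}
\end{Theorem}

\section{Existence and sequential stability}
\label{ES}

\subsection{Linear description}

We now drop \eqref{W3} and take as the unknown the quadruple
\[
z = [\vw, \K, \Pi, E] \in Z = L^\infty(0,\infty; Y) \times \Lw\big(0,\infty; \mathcal{M}(\Q; \R^{N \times N}_{\rm sym} \times \R)\big) \times L^\infty(0,\infty).
\]
The space $Z$ is the dual of a separable Banach space. Let $\mathcal{C}$ be the set of those $z \in Z$ that satisfy, at a.a. times,
\begin{gather}
\cE(\vw) < \infty, \qquad \K \geq \frac{\vm \otimes \vm}{\vr} \dx, \qquad \Pi \geq p(\vr) \dx, \label{E1}\\
\frac12 \int_{\Q} \D \tr \K + \frac{1}{\gamma - 1} \int_{\Q} \D \Pi \leq E. \label{E2}
\end{gather}
Here matrices are compared as quadratic forms. For $z \in \mathcal{C}$ we have $\cE(\vw(t)) \leq E(t)$ for a.a. $t$, and $\|z\|_Z$ is bounded in terms of $\|E\|_{L^\infty}$.

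\begin{Lemma} \label{L1}
The set $\mathcal{C}$ is convex and weakly-$*$ closed.
\end{Lemma}

\begin{proof}
Let $s$ range over $\mathbb{Q}$, $\sigma$ over $\mathbb{Q} \cap [0,\infty)$, and $\xi$ over $\mathbb{Q}^N$. If $e(\vr, \vm) < \infty$, then
\begin{equation} \label{E3}
\frac{\vm \otimes \vm}{\vr} : (\xi \otimes \xi) = \sup_{s} \big( 2 s\, \vm \cdot \xi - s^2 \vr \big), \qquad
p(\vr) = \sup_{\sigma} \big( p(\sigma) + p'(\sigma)(\vr - \sigma) \big).
\end{equation}
If $e(\vr, \vm) = \infty$, the first supremum is infinite for some $\xi$. By the Lebesgue decomposition, a finite measure that dominates countably many integrable functions also dominates their supremum, which is then integrable. Therefore \eqref{E1} is equivalent to
\begin{equation} \label{E4}
\K : (\xi \otimes \xi) \geq \big( 2 s\, \vm \cdot \xi - s^2 \vr \big) \dx, \qquad
\Pi \geq \big( p(\sigma) + p'(\sigma)(\vr - \sigma) \big) \dx \qquad \mbox{for all } s, \sigma, \xi.
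\end{equation}
Testing \eqref{E4} and \eqref{E2} with non--negative functions in $C_c((0,\infty) \times \Q)$ and $C_c(0,\infty)$, respectively, exhibits $\mathcal{C}$ as an intersection of weakly-$*$ closed half--spaces.
\end{proof}

For $\vw_0 \in Y$, $z \in Z$ and $\Phi \in \mathcal{T}$ put
\[
\begin{split}
L(\vw_0, z; \Phi) = {}& \intQ{ \vw_0 \cdot \Phi(0) } + \int_0^\infty \intQ{ \vw \cdot \partial_t \Phi } \dt \\
&+ \int_0^\infty \left( \intQ{ \vm \cdot \Grad \phi } + \int_{\Q} \Grad \bfphi : \D (\K + \Pi\, \mathbb{I}) \right) \D t .
\end{split}
\]
This expression is linear in $\Phi$. It is also linear and weakly-$*$ continuous in $[\vw_0, z]$.

\begin{Proposition}[Linear description] \label{P1}
Let $[\vw_0, E_0] \in D$. Up to a change on a null set of times, $[\vw, E]$ belongs to $\cU[\vw_0, E_0]$ if and only if it can be completed to a quadruple $z = [\vw, \K, \Pi, E]$ such that
\begin{equation} \label{E5}
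z \in \mathcal{C}, \qquad L(\vw_0, z; \Phi) = 0 \ \mbox{ for all } \Phi \in \mathcal{T}, \qquad E \mbox{ is non--increasing}, \qquad E \leq E_0.
\end{equation}
In that case $\vw: [0,\infty) \to H$ is Lipschitz with constant at most $c \|z\|_Z$, where $c = c(N, \ell, \gamma)$, and $[\vw(t), E(t)] \in D$ for every $t \geq 0$.
\end{Proposition}

\begin{proof}
Given a dissipative solution, define $\K$ and $\Pi$ by \eqref{W3}. By \eqref{W1} and Jensen's inequality, $z \in Z$. Identity \eqref{W1} also shows that a.e. $\nu_{t,x}$ is carried by $\{e < \infty\}$ and that \eqref{E2} holds with equality. Integrating the affine lower bounds in \eqref{E3} against $\nu_{t,x}$ gives \eqref{E4}. So $z \in \mathcal{C}$, and \eqref{W2} with large $\tau$ gives $L = 0$.

Conversely, assume \eqref{E5}. Since $W^{\ell,2} \hookrightarrow C^1$, the equation $L = 0$ implies $\|\partial_t \vw\|_{L^\infty(0,\infty;H)} \leq c \|z\|_Z$, and the Lipschitz representative of $\vw$ has $\vw(0) = \vw_0$. This representative stays in the compact set $B(E_0)$, so it is weakly continuous in $Y$. Letting $s \uparrow t$ along times at which $\cE(\vw(s)) \leq E(s)$, we find $[\vw(t), E(t)] \in D$ for every $t > 0$. Multiplying $\Phi$ by smooth approximations of $1_{[0,\tau]}(t)$ turns $L = 0$ into \eqref{W2}.

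It remains to produce the measures. Take $\nu_{t,x} = \delta_{\vw(t,x)}$. The measure $\mathfrak{R} = \K - \frac{\vm \otimes \vm}{\vr} \dx$ is positive semidefinite. By the Radon--Nikodym theorem on $(0,\infty) \times \Q$, we have $\mathfrak{R} = A \tr \mathfrak{R}$ for a Borel field $A(t,x)$ of positive semidefinite matrices of trace one. The columns $\vv_i$ of $A^{1/2}$ satisfy $\sum_i \vv_i \otimes \vv_i = A$ and $\sum_i |\vv_i|^2 = 1$. Set
\[
\Cc = \sum_{i:\, \vv_i \neq 0} |\vv_i|^2\, \delta_{\vv_i/|\vv_i|}(\D \xi) \, \tr \mathfrak{R}(t, \D x), \qquad
\Cp = \Pi - p(\vr) \dx + \frac{\gamma - 1}{|\Q|}\, \kappa(t) \dx,
\]
where $\kappa(t) \geq 0$ is the difference between the two sides of \eqref{E2}. Then \eqref{W1} holds. Formula \eqref{W3} returns $\K$, and it returns $\Pi$ up to a function of $t$ alone. The latter does not affect \eqref{W2}, because $\intQ{ \Div \bfphi } = 0$.
\end{proof}

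Filling the energy gap with a spatially constant pressure is a device also used in \cite{ELW}.

\subsection{Sequential stability}

\begin{Proposition} \label{P2}
For every $M \geq 0$, the set
\[
G_M = \big\{ (\omega_0, \omega) \ \big| \ \omega_0 = [\vw_0, E_0] \in D,\ E_0 \leq M,\ \omega \in \cU[\omega_0] \big\}
\]
is compact in $D \times \Omega$.
\end{Proposition}

\begin{proof}
Take a sequence in $G_M$, with data $[\vw_{0,n}, E_{0,n}]$ and quadruples $z_n$ as in \eqref{E5}. The $z_n$ are bounded in $Z$. The $\vw_n$ are uniformly Lipschitz with values in the compact set $B(M) \subset H$, and the $E_n$ are monotone with values in $[0,M]$. By the theorems of Banach--Alaoglu, Arzel\`a--Ascoli and Helly, a subsequence satisfies
\[
z_n \to z = [\vw, \K, \Pi, E] \ \mbox{ weakly-$*$ in } Z, \qquad [\vw_n, E_n] \to [\vw, E] \ \mbox{ in } \Omega, \qquad E_{0,n} \to E_0.
\]
In particular, $\vw_{0,n} \to \vw_0 := \vw(0)$ in $H$ and weakly in $Y$, so $\cE(\vw_0) \leq E_0 \leq M$. By Lemma \ref{L1} and the continuity of $L$, all conditions in \eqref{E5} pass to the limit.
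\end{proof}

\subsection{Existence}

\begin{Proposition} \label{P3}
For every $[\vw_0, E_0] \in D$ there is a dissipative solution with these data and with $E \equiv E_0$.
\end{Proposition}

\begin{proof}
If $E_0 = 0$, take $\vw \equiv 0$. Assume from now on that $E_0 > 0$.

\medskip\noindent
\emph{Step 1: Reduction to one test function.}
The set $\mathcal{C}_0 = \{ z \in \mathcal{C} \mid E \equiv E_0 \}$ is bounded and contains $[0,0,0,E_0]$. By Lemma \ref{L1}, it is convex and weakly-$*$ compact. Its image under $z \mapsto L(\vw_0, z; \cdot)$ is therefore a compact convex subset of $\R^{\mathcal{T}}$ with the product topology. By Proposition \ref{P1}, we must show that this image contains $0$.

If it does not, the Hahn--Banach theorem provides a continuous linear functional that is positive on the image. Such a functional is a finite linear combination of evaluations. As $L$ is linear in $\Phi$, we get a single $\Phi \in \mathcal{T}$ with $L(\vw_0, z; \Phi) > 0$ for all $z \in \mathcal{C}_0$. It thus suffices to fix $\Phi = [\phi, \bfphi] \in \mathcal{T}$ and find
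\begin{equation} \label{E6}
z \in \mathcal{C}_0 \quad \mbox{with} \quad L(\vw_0, z; \Phi) \leq 0.
\end{equation}

\medskip\noindent
\emph{Step 2: States for which the flux term vanishes.}
For $\lambda \geq 0$ define $\vw_\lambda = [\vr_\lambda, \vm_\lambda]$ by
\[
b = \lambda \phi + \frac{\lambda^2}{2} |\bfphi|^2, \qquad
\vr_\lambda = \left( \frac{\gamma - 1}{a \gamma}\, b^+ \right)^{\frac{1}{\gamma - 1}}, \qquad
\vm_\lambda = \lambda \vr_\lambda \bfphi,
\]
so that $P'(\vr_\lambda) = b^+ = \max\{b, 0\}$. For any $\tilde\vw = [\tilde\vr, \tilde\vm]$ with $\tilde\vr > 0$,
\[
\lambda \Phi \cdot \tilde\vw - e(\tilde\vw) = b \tilde\vr - P(\tilde\vr) - \frac{|\tilde\vm - \lambda \tilde\vr \bfphi|^2}{2 \tilde\vr},
\]
and $\vr_\lambda$ maximizes $b \tilde\vr - P(\tilde\vr)$ over $\tilde\vr \geq 0$. Hence, at each point $(t,x)$,
\begin{equation} \label{E7}
\lambda \Phi \cdot \tilde\vw - e(\tilde\vw) \leq \lambda \Phi \cdot \vw_\lambda - e(\vw_\lambda) \quad \mbox{for all } \tilde\vw \in \R^{1+N}.
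\end{equation}
Since $\gamma/(\gamma - 1) > 1$, the pressure $p(\vr_\lambda)$ is a $C^1$ function of $b \in \R$, and its derivative is $\vr_\lambda$. Consequently
\begin{equation} \label{E8}
\begin{split}
\vm_\lambda \cdot \Grad \phi + \frac{\vm_\lambda \otimes \vm_\lambda}{\vr_\lambda} : \Grad \bfphi + p(\vr_\lambda) \Div \bfphi
&= \vr_\lambda \bfphi \cdot \Grad b + p(\vr_\lambda) \Div \bfphi \\
&= \Div \big( p(\vr_\lambda) \bfphi \big),
\end{split}
\end{equation}
which has zero integral over $\Q$.

\medskip\noindent
\emph{Step 3: Choice of $\lambda$.}
We claim that there is a Borel function $\lambda(t) \geq 0$ such that $\vw(t) = \vw_{\lambda(t)}(t)$ lies in $B(E_0)$ and
\begin{equation} \label{E9}
\intQ{ \vw(t) \cdot \Phi(t) } = h(t) := \max_{\tilde\vw \in B(E_0)} \intQ{ \tilde\vw \cdot \Phi(t) } \quad \mbox{for all } t \geq 0.
\end{equation}
On the closed set of times at which $\bfphi(t) \equiv 0$ and $\phi(t) \leq 0$ everywhere, we have $h(t) = 0$, and $\lambda(t) = 0$ will do.

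At any other time, $b \to \infty$ as $\lambda \to \infty$ on a non--empty open subset of $\Q$. So the function
\[
g(t, \lambda) = \cE(\vw_\lambda(t)) = \intQ{ \left[ \frac{\lambda^2}{2} \vr_\lambda |\bfphi|^2 + P(\vr_\lambda) \right] },
\]
which is jointly continuous and vanishes at $\lambda = 0$, tends to infinity with $\lambda$. Let $\lambda(t) > 0$ be the least root of $g(t, \lambda) = E_0$. It is a Borel function of $t$, because $\lambda(t) \leq s$ if and only if $\max_{[0,s]} g(t, \cdot) \geq E_0$. Integrating \eqref{E7}, we get for every $\tilde\vw \in B(E_0)$
\[
\lambda(t) \intQ{ (\tilde\vw - \vw(t)) \cdot \Phi(t) } \leq \cE(\tilde\vw) - E_0 \leq 0.
\]
This proves \eqref{E9}.

\medskip\noindent
\emph{Step 4: Conclusion.}
With $\vw = [\vr, \vm]$ from Step 3, let
\[
z = \left[ \vw,\ \frac{\vm \otimes \vm}{\vr} \dx,\ p(\vr) \dx,\ E_0 \right] \in \mathcal{C}_0.
\]
The function $h$ vanishes for large $t$, and it is Lipschitz because $B(E_0)$ is bounded in $L^1$. By \eqref{E9}, the function $s \mapsto h(s) - \intQ{ \vw(t) \cdot \Phi(s) }$ is non--negative and vanishes at $s = t$. Hence
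\[
h'(t) = \intQ{ \vw(t) \cdot \partial_t \Phi(t) }
\]
at every $t > 0$ where $h$ is differentiable. The flux term of $L$ is zero by \eqref{E8}. Therefore
\[
L(\vw_0, z; \Phi) = \intQ{ \vw_0 \cdot \Phi(0) } + \int_0^\infty h'(t) \dt = \intQ{ \vw_0 \cdot \Phi(0) } - h(0) \leq 0,
\]
because $\vw_0 \in B(E_0)$. This is \eqref{E6}.
\end{proof}

\section{Abstract setting}
\label{A}

Call a set--valued map $\cV: D \to 2^\Omega$ \emph{measurable} if
\[
\cV^-(F) = \{ \omega_0 \in D \mid \cV[\omega_0] \cap F \neq \emptyset \}
\]
is a Borel set for every closed $F \subset \Omega$. For a single--valued map this is Borel measurability. As in \cite{BFH}, shift and continuation at a time $T \geq 0$ are given by
\[
(S_T \omega)(t) = \omega(T + t), \qquad
(\omega \cup_T \omega')(t) = \begin{cases} \omega(t) & \mbox{if } t \leq T,\\ \omega'(t - T) & \mbox{if } t > T. \end{cases}
\]

\begin{Lemma} \label{L2}
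The solution sets have the following properties.
\begin{itemize}
\item[\bf (A1)] Each $\cU[\omega_0]$, $\omega_0 \in D$, is non--empty, compact and convex.
\item[\bf (A2)] The map $\cU$ is measurable.
\item[\bf (A3)] If $\omega \in \cU[\omega_0]$ and $T \geq 0$, then $\omega(T) \in D$ and $S_T \omega \in \cU[\omega(T)]$.
\item[\bf (A4)] If in addition $\omega' \in \cU[\omega(T)]$, then $\omega \cup_T \omega' \in \cU[\omega_0]$.
\end{itemize}
\end{Lemma}

\begin{proof}
The set $\cU[\omega_0]$ is non--empty by Proposition \ref{P3} and compact by Proposition \ref{P2}. It is convex because the conditions \eqref{E5} are. For closed $F$, the set $\cU^-(F)$ is the union over $M \in \mathbb{N}$ of the projections to $D$ of the compact sets $G_M \cap (D \times F)$, so it is Borel.

The inclusion $\omega(T) \in D$ is part of Proposition \ref{P1}. For the rest, shift or concatenate the measures in Definition \ref{DD1}. Condition b) is pointwise in time, and \eqref{W2} is additive over time intervals. The shifted energy is at most $E(T)$, and the concatenated energy is non--increasing because the energy of $\omega'$ is at most $E(T)$.
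\end{proof}

\section{Semiflow selection}
\label{S}

For a functional $I$ on $\Omega$, let $(I \circ \cV)[\omega_0]$ be the set of minimizers of $I$ in $\cV[\omega_0]$. We need a form of the classical measurable minimum theorem, cf. \cite[Section 12.1]{SV}.

\begin{Proposition} \label{P4}
Let $\cV$ be measurable with non--empty compact values. Let $I: \Omega \to [0,\infty]$ be lower semicontinuous, and finite on each $\cV[\omega_0]$. Then $I \circ \cV$ is measurable with non--empty compact values.
\end{Proposition}

\begin{proof}
The sets $F_s = \{ I \leq s \}$ are closed, so the minimum is attained on a compact set. For closed $F$ we have
\[
(I \circ \cV)^-(F) = \bigcap_{s \in \mathbb{Q}} \Big( \cV^-(F \cap F_s) \cup \big( D \setminus \cV^-(F_s) \big) \Big).
\]
Indeed, a minimizer lying in $F$ belongs to every $F_s$ that meets $\cV[\omega_0]$. Conversely, if $\omega_0$ belongs to the right--hand side, the nested compact sets $\cV[\omega_0] \cap F \cap F_s$ are non--empty for all rational $s > \min_{\cV[\omega_0]} I$. A common point is a minimizer lying in $F$.
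\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\omega = [\vw, E] \in \Omega$ let
\[
I_1(\omega) = \int_0^\infty \exp(-t)\, |E(t)| \dt, \qquad
I_2(\omega) = \int_0^\infty \exp(-t) \left( \|\vw(t)\|_H^2 + E(t)^2 \right) \D t.
\]
Both functionals are lower semicontinuous by Fatou's lemma. They are finite on dissipative solutions, which are bounded in $X$. By (A1), (A2) and Proposition \ref{P4}, the map $I_2 \circ (I_1 \circ \cU)$ is measurable and has non--empty values.

Solutions have $E \geq 0$, so $I_1$ is affine on $\cU[\omega_0]$ and its set of minimizers is convex. The strictly convex functional $I_2$ has exactly one minimizer in that set. Call it $U\{\omega_0\}$. This defines a Borel map $U: D \to \Omega$ and proves b).

Let $\omega = [\vw, E] = U\{\omega_0\}$, and suppose that $\tilde\omega = [\tilde\vw, \tilde E] \in \cU[\omega_0]$ has $\tilde E \leq E$. Since $I_1(\tilde\omega) \geq I_1(\omega)$, we get $\tilde E = E$ a.e., hence everywhere. This proves a).

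For c) we use Krylov's argument. By construction, $U\{\omega_0\}$ is the unique minimizer in $\cU[\omega_0]$ of $\mathbf{I} = (I_1, I_2)$ for the lexicographic order of $\R^2$. This order is preserved by translations and by multiplication with positive numbers. For $T \geq 0$ and $\omega' \in \cU[\omega(T)]$, property (A4) gives
\[
0 \leq_{\rm lex} \mathbf{I}(\omega \cup_T \omega') - \mathbf{I}(\omega) = \exp(-T) \big( \mathbf{I}(\omega') - \mathbf{I}(S_T \omega) \big).
\]
By (A3), $S_T \omega$ belongs to $\cU[\omega(T)]$, so it is the minimizer there: $S_T \omega = U\{\omega(T)\}$. Take $T = t_1$ and evaluate at $t_2$. As $\omega(t_1) = [\vr(t_1), \vm(t_1), E(t_1-)]$, this is c).
\end{proof}

\section{Concluding remarks}
\label{C}

\subsection{Energy profile}

Proposition \ref{P3} provides only a solution of constant total energy. Nothing more is needed: that solution serves to show that $\cU[\omega_0]$ is non--empty, and admissibility comes from minimizing $I_1$ over all of $\cU[\omega_0]$. This is why the existence proof can work with the single convex set $B(E_0)$ at all times.

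\subsection{Strong solutions and equilibria}

We do not claim that $U$ coincides with the semiflows of \cite{BFH} or \cite{FJL}, since each depends on the chosen costs. It does share the two further properties noted in \cite{BFH}. The weak--strong uniqueness principle \cite[Proposition 2.2]{BFH}, which was not used above, concerns every dissipative solution and so applies to $U$.

Stability of equilibria follows from Theorem \ref{T1} itself. Suppose that $\omega = [\vw, E] = U\{\omega_0\}$ has $\vw(T) = [\bar\vr, 0]$ with a constant $\bar\vr$. Conservation of mass and Jensen's inequality give
\[
E(t) \geq \cE(\vw(t)) \geq |\Q| P(\bar\vr) \quad \mbox{for } t > T,
\]
and the last inequality is strict unless $\vw(t) = [\bar\vr, 0]$. The constant state, with energy $|\Q| P(\bar\vr)$ at positive times, belongs to $\cU[\omega(T)]$. Since $S_T \omega$ is admissible, equality holds throughout, and $\vw(t) = [\bar\vr, 0]$ for all $t \geq T$.

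\end{document}
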